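\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newcommand{\Sln}{\ensuremath{\mathfrak{sl}_N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Twisted torus knots and the \Sln-concordance invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For suitable twisted torus knots on $n$ strands, the slice-Bennequin inequality for the
\Sln-concordance invariant is sharp exactly when $N<n$. It follows that $\tau$ and all the
\Sln-concordance invariants are linearly independent. This gives a short proof of a theorem
of Lewark, and also proves his conjecture.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\setcounter{secnumdepth}{1}
\tableofcontents

\section{Introduction}

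For every $N\geq 2$, Khovanov-Rozansky homology \cite{KR} gives rise to a homomorphism $s_N$
from the smooth concordance group to the real numbers \cite{Gornik,Wu,Lobb1,Lobb2}. The first
of these, $s_2$, is Rasmussen's invariant \cite{Ras}. They all bound the slice genus, and on
large classes of knots they agree with each other and with twice the invariant $\tau$ from knot
Floer homology \cite{OS}. We show that they nevertheless satisfy no linear relation.

\begin{Thm}\label{thm:main}
The homomorphisms $\tau,s_2,s_3,s_4,\ldots$ are linearly independent over $\mathbb{R}$.
In particular:
\begin{enumerate}
\item[(i)] The span of $s_3,s_4,\ldots$ contains neither $\tau$ nor $s_2$, and
$\tau,s_2,s_N$ are independent for each $N\geq 3$.
\item[(ii)] The span of $s_4,s_5,\ldots$ does not contain $s_3$, and
$\tau,s_2,s_3,s_N$ are independent for each $N\geq 4$.
\end{enumerate}
\end{Thm}

Statements (i) and (ii) form the main theorem of Lewark's paper \cite{Lewark}, and the full
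statement is conjectured there. We know of no earlier proof of the conjecture; see
\cite{LL,CG} for later comparisons of these invariants. Lewark estimates the
\textsc{Homflypt}-homology of pretzel knots and carries the estimates through three spectral
sequences. For (ii) he also needs a computer calculation of $s_3$. (In the arXiv version, his
argument for the first half of (ii) treats a combination whose coefficients sum to $1$ as
convex, so it covers only non-negative coefficients.)

Our proof needs none of these steps, and no homology of an individual knot has to be worked
out. We only ask when the slice-Bennequin inequality is sharp. The invariants in question are
all of the following kind, introduced by Livingston \cite{Liv}; we use the normalisation of
\cite{Lewark}.

\begin{Def}
A real-valued concordance homomorphism $\nu$ is \emph{slice-torus} if $\nu\leq 2g_4$ and
$\nu(T(p,q))=(p-1)(q-1)$ for all positive torus knots.
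\end{Def}

Both $2\tau$ and $s_N$ are slice-torus. Write $w(\beta)$ for the writhe of a braid $\beta$ on
$n$ strands and $\hat\beta$ for its closure. The slice-Bennequin inequality reads
$\nu(\hat\beta)\geq w(\beta)-n+1$. Our first tool shows that it is often strict when $N\geq n$.

\begin{Thm}\label{thm:strict}
Let $\beta$ be a braid on $n$ strands that closes to a knot. If $w(\beta)<0$, then
$s_N(\hat\beta)>w(\beta)-n+1$ for all $N\geq n$.
\end{Thm}

The second shows that, when $N<n$, a fixed number of full twists keeps the inequality sharp
against any amount of negative twisting on two strands. Let
\[
\beta_{d,r}=(\sigma_1\sigma_2\cdots\sigma_{n-1})^{nd+1}\,\sigma_1^{-2r}.
\]
Its closure is a twisted torus knot.

\begin{Thm}\label{thm:sharp}
For each $n\geq 3$ there is a $d\geq 1$ such that
$s_N(\hat\beta_{d,r})\leq w(\beta_{d,r})-n+1$ for all $r\geq 1$ and all $2\leq N<n$.
\end{Thm}

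Taking $r$ large yields knots on which the invariants form a triangular system.

\begin{Thm}\label{thm:examples}
For each $n\geq 3$ there is a knot $K_n$ with
\[
2\tau(K_n)=s_2(K_n)=\ldots=s_{n-1}(K_n)<s_N(K_n)\qquad\text{for all }N\geq n.
\]
\end{Thm}

These knots leave only $\tau$ and $s_2$ to be told apart. For that we quote Hedden and Ording
\cite{HO}, as Lewark does. Apart from what goes into their example, no computer calculation is
involved.

The closest precedent for Theorem~\ref{thm:sharp} is the work of Hubbard and Lee \cite{HL} on
the behaviour of Plamenevskaya's transverse invariant under twisting, which concerns $N=2$.
Lemma~\ref{lem:twist} is an elementary instance of a principle of Elias and Hogancamp
\cite{EH}: full twists act on Soergel bimodules by grading shifts, modulo lower cells. The
threshold $N=n$ was suggested by the conjectural description of the stable homology of torus
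knots \cite{GOR,GL}. The proofs do not depend on any of these papers.

Section~\ref{sec:overview} sets up \Sln-homology for closed braids.
Sections~\ref{sec:strict} and~\ref{sec:sharp} prove Theorems~\ref{thm:strict}
and~\ref{thm:sharp}. Section~\ref{sec:slicetorus} supplies what is needed about slice-torus
invariants and $\tau$, and Section~\ref{sec:independence} deduces Theorems~\ref{thm:examples}
and~\ref{thm:main}.

\section{The Khovanov-Rozansky homologies of closed braids}\label{sec:overview}

This section fixes conventions, states the results that we quote, and proves one vanishing
lemma.

\subsection{Braids and bimodules}
Let $R=\C[x_1,\ldots,x_n]$ with $\deg x_i=2$, and let $p_j=x_1^j+\ldots+x_n^j$. Let
$R^i\subset R$ be the subring of polynomials symmetric in $x_i,x_{i+1}$, and $R_k\subset R$
the subring of those symmetric in $x_1,\ldots,x_k$.

By a \emph{bimodule} we mean a graded $R$-bimodule on which the left and right actions of
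$R_n$ agree. The left action of $x_i$ is written $x_i$, and the right action $x_i'$.
Juxtaposition denotes $\otimes_R$. Complexes of bimodules are bounded, $\simeq$ denotes
homotopy equivalence, and $t^aq^bC$ is $C$ with homological degree raised by $a$ and
$q$-degree raised by $b$. Put
\[
B_i=R\otimes_{R^i}R,\qquad M_k=R\otimes_{R_k}R,
\]
with $1\otimes 1$ in degree $0$. Note that $M_2=B_1$.

The \emph{Rouquier complex} $T(\beta)$ of a braid word is the product of the complexes
\[
T(\sigma_i)=\bigl[\,\underline{R}\xrightarrow{\ x_i-x_{i+1}'\ }q^{-2}B_i\,\bigr],\qquad
T(\sigma_i^{-1})=\bigl[\,B_i\xrightarrow{\ \text{mult}\ }\underline{R}\,\bigr].
\]
Here and below, the underlined term has homological degree $0$. Up to homotopy equivalence,
$T(\beta)$ depends only on the braid \cite{Rouquier}. We abbreviate $T(\beta)C$ to $\beta C$.

The summands of $T(\beta)$ correspond to the resolutions of $\beta$. The \emph{oriented
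resolution} contributes a copy of $R$ in homological degree $0$. Every other resolution
contributes a shift of a non-empty product of $B_i$'s.

Multiplication $B_i\to R$ splits as a map of $(R,R^i)$-bimodules, with kernel $q^2R$. So a
bimodule of the form $M=R\otimes_{R^i}M'$ absorbs crossings:
\begin{equation}\label{eq:absorb}
\sigma_i^{-1}M\simeq t^{-1}q^2M,\qquad\text{and hence}\qquad \sigma_iM\simeq tq^{-2}M.
\end{equation}
This applies to $M=M_k$ whenever $i<k$.

\subsection{Unreduced homology}
Let $N\geq 1$. Let $\Lambda$ be the exterior algebra on generators
$\theta_1,\ldots,\theta_n$ of $q$-degree $N-1$, and let $\iota_i$ be the contraction dual to
$\theta_i$. For a bimodule $B$, equip $K_N(B)=B\otimes_\C\Lambda$ with the operator
\[
D=\sum_{i=1}^n\bigl((x_i-x_i')\,\theta_i+\pi_i\,\iota_i\bigr),\qquad
\pi_i=x_i^N+x_i^{N-1}x_i'+\ldots+x_i'^{\,N}.
\]
Then $D^2=p_{N+1}-p_{N+1}'=0$. Let $H_N(B)$ be the homology of $D$. This is an additive
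functor to graded vector spaces, which we apply to complexes term by term. For example,
$H_N(R)=R/(x_1^N,\ldots,x_n^N)$.

\begin{Prop}[\cite{KR}, {\cite[\S2.4]{Webster}}]
For $N\geq 2$, the Khovanov-Rozansky \Sln-complex of the closure of $\beta$ is isomorphic,
resolution by resolution, to $q^{(1-N)(n+w(\beta))}H_N(T(\beta))$.
\end{Prop}

We drop the overall shift from now on. The next lemma is a variant of a vanishing theorem of
Becker \cite{Becker}. Its proof is the usual trick of differentiating the potential, as in
\cite{KR}.

\begin{Lem}\label{lem:vanish}
\textup{(a)} $H_1(B_iM)=0$ for every bimodule $M$.\quad
\textup{(b)} $H_N(M_n)=0$ if $N<n$.
\end{Lem}
\begin{proof}
In both cases the bimodule has the form $R\otimes_SM$, where $S=R^i$ or $S=R_n$. The ring $S$
is a polynomial ring, and $p_{N+1}$ can be taken as one of its variables.

Define $D$ on $E=R\otimes_\C R\otimes_\C\Lambda$ by the formula above. Then $E$ is free of
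finite rank over $S\otimes_\C R$, and $K_N(R\otimes_SM)=M\otimes_{S\otimes R}E$. In a basis of
$E$, the operator $D$ is a matrix over $S\otimes_\C R$ whose square is the scalar
$p_{N+1}-p_{N+1}'$. Let $\dot D$ be its derivative with respect to the variable $p_{N+1}$ of
$S$. Then $\dot DD+D\dot D=1$, so $\dot D$ contracts $K_N(R\otimes_SM)$.
\end{proof}

\subsection{Filtered homology}
Gornik \cite{Gornik} deforms the cube of resolutions to a finite-dimensional complex
$C_N^f(\beta)$ with an increasing filtration $F_\bullet$. Its associated graded complex is
$H_N(T(\beta))$, again resolution by resolution. Suppose that $\hat\beta$ is a knot. We use
two facts; see also the account in \cite[\S\S1.1, 2.1]{LL}.

First, $C_N^f(\beta)$ is the direct sum of an $N$-dimensional space of cycles inside the
oriented resolution and an acyclic subcomplex containing all other resolutions
\cite{Gornik}. So its homology lies in homological degree $0$, and
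\begin{equation}\label{eq:gornik}
\text{a cycle with no component in the oriented resolution is a boundary.}
\end{equation}

Second, once the overall shift is restored, the associated graded of the homology is that of
the unknot, shifted by $(1-N)s_N(\hat\beta)$ \cite{Lobb2}. This defines $s_N$. The lowest
degree for the unknot is $1-N$. So if $e_N(\beta)$ is the least $j$ such that
$F_jC_N^f(\beta)$ contains a cycle that is not a boundary, then
\begin{equation}\label{eq:s}
s_N(\hat\beta)=w(\beta)+n-1-\frac{e_N(\beta)}{N-1}.
\end{equation}

\section{Braids of negative writhe}\label{sec:strict}

The idea is to set the right-hand variables to zero. The Rouquier complex then has homology
only in the degree given by the writhe, whereas $H_1$ sees only the oriented resolution, which
lies in degree $0$.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\alpha=\beta^{-1}$ and $T=T(\alpha)$. Then $w(\alpha)>0$ and
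$s_N(\hat\alpha)=-s_N(\hat\beta)$. By \eqref{eq:s}, we must show that $e_N(\alpha)>0$.

Suppose instead that $F_0C_N^f(\alpha)$ contains a cycle that is not a boundary. By
\eqref{eq:gornik}, its component in the oriented resolution is non-zero, and there $F_0$
consists of the constants. Passing to the associated graded complex and rescaling, we obtain a
cycle $z\in H_N(T^0)$ whose component in $H_N(R)$ is $1$.

\smallskip\emph{Step 1: $z$ gives a map of complexes.}
Regard $\C$ as a bimodule on which all variables act as zero, and write
$\bar B=B\otimes_R\C$. Symmetric polynomials of positive degree annihilate $\bar B$. So
$\prod_j(y-x_j)$ acts on $\bar B[y]$ as $y^n$, and substituting $y=x_i$ shows that $x_i^n$
annihilates $\bar B$. Since $N\geq n$, all $\pi_i$ vanish on $\bar B$, and the differential of
$K_N(\bar B)$ is just $\sum_ix_i\theta_i$.

Taking the component in $\bar B\otimes\Lambda^0$ therefore defines a natural map
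\[
H_N(B)\longrightarrow\{\,b\in\bar B\mid x_1b=\ldots=x_nb=0\,\}.
\]
For $B=R$ it sends $1$ to $1$. The image of $z$ is thus a chain map of complexes of bimodules
$\zeta\colon\C\to\bar T$ whose component in the oriented resolution $\bar R=\C$ is the
identity.

\smallskip\emph{Step 2: $\zeta$ factors through an exact complex.}
As a complex of right $R$-modules, $T(\sigma_i^{\pm1})$ is homotopy equivalent to a free
module of rank one in homological degree $\pm1$. By induction on the length of $\alpha$, the
homology of $\bar T$ is concentrated in degree $w(\alpha)>0$. Hence the subcomplex
\[
U=\bigl[\,\cdots\to\bar T^{-2}\to\bar T^{-1}\to\ker(\bar T^0\to\bar T^1)\,\bigr]
\]
is exact, and it contains the image of $\zeta$.

\smallskip\emph{Step 3: the contradiction.}
Apply the exact functor $K_1$ and form total complexes. The bounded exact complex $U$ is an
iterated extension of complexes of the form $[\mathrm{id}\colon M\to M]$, so $K_1(U)$ is
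acyclic. Therefore $K_1(\zeta)$ is zero on homology.

On the other hand, by Lemma~\ref{lem:vanish}(a), $H_1$ kills every summand of $\bar T$ except
the oriented resolution. So $H_1(\zeta)$ is an isomorphism in each homological degree. As the
complexes are bounded, $K_1(\zeta)$ is a quasi-isomorphism. This is absurd, because
$K_1(\C)=\Lambda$ has zero differential.
\end{proof}

\section{From full twists to the \Sln-concordance invariants}\label{sec:sharp}

Fix $n\geq3$. By \eqref{eq:absorb}, negative twists on the first two strands only add copies
of $B_1$, shifted by powers of $t^{-1}q^2$. We will use positive twists to push the homology
of all these copies out of the way at once. The following quantity measures this, and is
unchanged by the shift $t^{-1}q^2$.

\begin{Def}
The \emph{level} $\lambda(C)$ of a complex of bimodules is the infimum of $2i+j$ over all
$(i,j)$ such that, for some $2\leq N<n$, the complex $H_N(C)$ has non-zero homology in
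homological degree $i$ and $q$-degree $j$. If there is no such pair, $\lambda(C)=\infty$.
\end{Def}

The level is a homotopy invariant, and $\lambda(t^aq^bC)=\lambda(C)+2a+b$. For an exact
triangle $C'\to C\to C''$ we have $\lambda(C)\geq\min\{\lambda(C'),\lambda(C'')\}$. Moreover,
every positive braid $X$ satisfies
\begin{equation}\label{eq:level}
\lambda(XM_k)\geq 0\quad\text{for all }k,\qquad\qquad\lambda(XM_n)=\infty.
\end{equation}
The first holds because the $i$-th term of $XM_k$ lies in $q$-degrees at least $-2i$, and
$\Lambda$ is non-negatively graded. The second follows from \eqref{eq:absorb} and
Lemma~\ref{lem:vanish}(b).

For $1\leq k<n$, let $J_k=\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$ be the braid in which
strand $k+1$ encircles the first $k$ strands. Given $k$, let $\equiv$ be the equivalence
relation on complexes generated by homotopy equivalences and by chain maps whose cone is
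homotopy equivalent to a shift of $M_{k+1}$. By \eqref{eq:absorb}, it is preserved by left
multiplication with $\sigma_1^{\pm1},\ldots,\sigma_k^{\pm1}$.

\begin{Lem}\label{lem:twist}
$J_kM_k\equiv(tq^{-1})^{2k-2}M_k$.
\end{Lem}
\begin{proof}
Let $y$ be a variable of degree $2$. For $1\leq j\leq k+2$ put
\[
f_j=(y-x_j)(y-x_{j+1})\cdots(y-x_{k+1}),\qquad A_j=R[y]/(f_j),
\]
so that $f_{k+2}=1$ and $A_{k+2}=0$. Sending $y$ to $x_{k+1}$ identifies $R_{k+1}[y]/(f_1)$
with $R_k$. Hence an $R[y]$-module killed by $f_1$ is an $(R,R_k)$-bimodule, and
$-\otimes_{R_k}R$ turns it into a bimodule. This functor commutes with left multiplication by
$B_1,\ldots,B_k$. It takes $A_{k+1}$ to $M_k$ and $A_1$ to $M_{k+1}$. So we may calculate with
$R[y]$-modules, and keep the same names for their images.

For $1\leq j\leq k+1$ consider the complexes
\[
P_j=\bigl[\,\underline{A_j}\xrightarrow{\ 1\ }A_{j+1}\,\bigr],\qquad
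I_j=\bigl[\,q^2A_{j+1}\xrightarrow{\ y-x_j\ }\underline{A_j}\,\bigr].
\]
We claim that for $1\leq j\leq k$,
\begin{equation}\label{eq:slide}
\sigma_j^{-1}P_{j+1}\simeq t^{-1}P_j,\qquad\sigma_j^{-1}I_j\simeq t^{-1}q^2I_{j+1}.
\end{equation}

Let $S=R^j[y]$, $a=y-x_j$ and $b=y-x_{j+1}$. Both $\{1,a\}$ and $\{1,b\}$ are bases of $R[y]$
over $S$. The elements $ab$, $f_{j+2}$ and $f_j=abf_{j+2}$ lie in $S$, and
\[
f_{j+1}R[y]=bf_{j+2}(S\oplus Sa)=Sf_j\oplus Sf_{j+2}\,b.
\]
Since $B_jA=R[y]\otimes_SA$ for any $R[y]$-module $A$, it follows that
\begin{align*}
B_jA_j&=A_j\,(1\otimes1)\oplus A_j\,(1\otimes a),\\
B_jA_{j+1}&=A_j\,(1\otimes1)\oplus A_{j+2}\,(1\otimes b),\\
B_jA_{j+2}&=A_{j+2}\,(1\otimes1)\oplus A_{j+2}\,(1\otimes b).
\end{align*}

The complex $\sigma_j^{-1}P_{j+1}$ is
\[
B_jA_{j+1}\longrightarrow\underline{A_{j+1}\oplus B_jA_{j+2}}\longrightarrow A_{j+2}.
\]
By Gaussian elimination, cancel the two summands generated by $1\otimes b$. Then cancel the
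remaining summand of $B_jA_{j+2}$ against the last term. No correction term appears, because
the map $B_jA_{j+1}\to B_jA_{j+2}$ sends $1\otimes1$ to $1\otimes1$. What is left is the
projection $A_j\to A_{j+1}$ in degrees $-1,0$, which is $t^{-1}P_j$.

The complex $\sigma_j^{-1}I_j$ is
\[
q^2B_jA_{j+1}\longrightarrow q^2A_{j+1}\oplus B_jA_j\longrightarrow\underline{A_j}.
\]
Here $q^2B_jA_{j+1}\to B_jA_j$ sends $1\otimes1$ to $1\otimes a$, and $1\otimes b$ to
$ab\,(1\otimes1)$. Cancel the summand generated by $1\otimes1$ in the first term against the
one generated by $1\otimes a$. Then cancel the remaining summand of $B_jA_j$ against the last
term. Again no correction term appears. What is left is $b\colon q^4A_{j+2}\to q^2A_{j+1}$ in
degrees $-2,-1$, which is $t^{-1}q^2I_{j+1}$. This proves \eqref{eq:slide}.

Now $P_{k+1}=I_{k+1}=M_k$. Also $P_1\equiv tA_2\equiv t^2q^{-2}I_1$, since $A_1=M_{k+1}$.
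Therefore
\[
J_k^{-1}M_k\simeq t^{-k}\,\sigma_k^{-1}\cdots\sigma_1^{-1}P_1
\equiv t^{2-k}q^{-2}\,\sigma_k^{-1}\cdots\sigma_1^{-1}I_1
\simeq(t^{-1}q)^{2k-2}M_k.
\]
Multiplying by $J_k$ finishes the proof.
\end{proof}

For $k\geq2$, the shift in the lemma raises the level by $2k-2>0$. So twisting either raises
the level or trades $M_k$ for $M_{k+1}$, and the trading stops at $M_n$.

\begin{Prop}\label{prop:push}
Let $2\leq k\leq n$ and $g\geq0$. There is a product $Y$ of non-negative powers of
$J_k,\ldots,J_{n-1}$ such that $\lambda(XYM_k)\geq g$ for all positive braids $X$.
\end{Prop}
\begin{proof}
We use descending induction on $k$. For $k=n$, take $Y=1$ and use \eqref{eq:level}.

Let $k<n$, and choose $m$ with $(2k-2)m\geq g$. By Lemma~\ref{lem:twist}, the complex
$J_k^mM_k$ is obtained from $(tq^{-1})^{(2k-2)m}M_k$ through finitely many exact triangles
whose third terms are shifts of $M_{k+1}$. So there is a constant $c\geq0$ such that every
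braid $Z$ satisfies
\[
\lambda(ZJ_k^mM_k)\geq\min\bigl\{\lambda(ZM_k)+g,\ \lambda(ZM_{k+1})-c\bigr\}.
\]
By induction there is a $Y'$ with $\lambda(XY'M_{k+1})\geq g+c$ for all positive $X$. Taking
$Z=XY'$ and using \eqref{eq:level}, we see that $Y=Y'J_k^m$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $Y$ from Proposition~\ref{prop:push} with $k=2$ and $g=2n^2$. The braids
$J_1,\ldots,J_{n-1}$ commute, and their product is the full twist
$(\sigma_1\cdots\sigma_{n-1})^n$. So for large $d$, the braid $\alpha=\beta_{d,0}$ equals $XY$
with $X$ positive. Hence $\lambda(\alpha B_1)\geq2n^2$.

Let $\beta=\beta_{d,r}=\alpha\sigma_1^{-2r}$. Taking the oriented resolution at the negative
crossings, one after another, gives subcomplexes
\[
T(\alpha)\subset T(\alpha\sigma_1^{-1})\subset\ldots\subset T(\beta),
\]
and these inclusions split term by term. By \eqref{eq:absorb}, the successive quotients are
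\[
t^{-1}\alpha\sigma_1^{-i}B_1\simeq t^{-1}(t^{-1}q^2)^i\,\alpha B_1\qquad(0\leq i<2r).
\]
So $Q=T(\beta)/T(\alpha)$ has level at least $2n^2-2$, whatever $r$ is.

Let $2\leq N<n$. The closure of $\alpha$ is the torus knot $T(n,nd+1)$, so
$s_N(\hat\alpha)=w(\alpha)-n+1$. By \eqref{eq:s},
\[
e_N(\alpha)=2(n-1)(N-1)\leq\lambda(Q).
\]
As above, $C_N^f(\alpha)$ is a filtered subcomplex of $C_N^f(\beta)$. The quotient $Q^f$ has
associated graded complex $H_N(Q)$, which has no homology in homological degree $0$ and
$q$-degree $j<e_N(\alpha)$. By induction on $j$, we get $H^0(F_jQ^f)=0$ for all such $j$.

Thus for $j<e_N(\alpha)$, every cycle of homological degree $0$ in $F_jC_N^f(\beta)$ is
homologous to a cycle in $F_jC_N^f(\alpha)$. The latter is a boundary by the definition of
$e_N(\alpha)$. Hence $e_N(\beta)\geq2(n-1)(N-1)$, and \eqref{eq:s} gives
$s_N(\hat\beta)\leq w(\beta)-n+1$.
\end{proof}

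\section{Slice-torus invariants of twisted torus knots}\label{sec:slicetorus}

Suppose that two braid words close to knots $K$ and $K'$, and that one arises from the other
by deleting $c$ letters. Then $c$ saddle moves form a connected cobordism of genus $c/2$
between $K$ and $K'$. So every slice-torus invariant $\nu$ satisfies (cf.~\cite{Liv})
\begin{equation}\label{eq:cob}
|\nu(K)-\nu(K')|\leq c.
\end{equation}

\begin{Lem}\label{lem:tau}
Let $n\geq3$ and $d,r\geq1$. Then $\nu(\hat\beta_{d,r})\geq w(\beta_{d,r})-n+1$ for every
slice-torus invariant $\nu$. For $\nu=2\tau$, equality holds.
\end{Lem}
\begin{proof}
The inequality follows by applying \eqref{eq:cob} to $\beta_{d,r}$ and the torus knot braid
$\beta_{d,0}$.

For the reverse inequality we quote three results. Let $L_a$ be the closure of the $3$-braid
$(\sigma_1\sigma_2)^3\sigma_1\sigma_2^{-a}$, where $a\geq1$. It is quasi-alternating by
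Baldwin's classification \cite[\S8]{Baldwin}. Its signature is $a-5$ by Erle's formula
\cite{Erle}, in the convention where the positive trefoil has signature $-2$. For
quasi-alternating knots, $2\tau$ is minus the signature \cite{MO}. Hence
$2\tau(L_{2r-1})=6-2r$.

Since $nd+1\geq4$, we can delete positive letters from $\beta_{d,r}$ to reach
\[
\beta'=(\sigma_1\sigma_2)^4\,\sigma_3\cdots\sigma_{n-1}\,\sigma_1^{-2r}.
\]
This destabilises to the $3$-braid $(\sigma_1\sigma_2)^4\sigma_1^{-2r}$, which is conjugate to
$(\sigma_1\sigma_2)^3\sigma_1\sigma_2^{1-2r}$. So $\beta'$ closes to $L_{2r-1}$, and
$2\tau(L_{2r-1})=6-2r=w(\beta')-n+1$. The number of deleted letters is
$w(\beta_{d,r})-w(\beta')$. Therefore \eqref{eq:cob} gives
$2\tau(\hat\beta_{d,r})\leq w(\beta_{d,r})-n+1$.
\end{proof}

\section{Linear independence of the \Sln-concordance invariants}\label{sec:independence}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
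Take $d$ as in Theorem~\ref{thm:sharp}, and choose $r$ with $2r>(n-1)(nd+1)$, so that
$w=w(\beta_{d,r})$ is negative. Let $K_n=\hat\beta_{d,r}$. By Theorem~\ref{thm:sharp} and
Lemma~\ref{lem:tau}, the invariants $2\tau,s_2,\ldots,s_{n-1}$ all take the value $w-n+1$ on
$K_n$. By Theorem~\ref{thm:strict}, we have $s_N(K_n)>w-n+1$ for $N\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $a_1\cdot2\tau+a_2s_2+\ldots+a_ns_n=0$ with $a_n\neq0$. Evaluating on the trefoil
gives $a_1+\ldots+a_n=0$. In particular $n\geq2$, and the relation can be rewritten as
\[
a_2(s_2-2\tau)+\ldots+a_n(s_n-2\tau)=0.
\]
If $n\geq3$, then on $K_n$ every summand vanishes except the last, which does not. This is a
contradiction. If $n=2$, the relation says that $s_2=2\tau$. But the $2$-twisted positive
Whitehead double of the right-handed trefoil has $\tau=0$ and $s_2=2$ \cite{HO}.

So no non-trivial relation exists. Statements (i) and (ii) are special cases.
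\end{proof}

\end{document}
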